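\documentclass[reqno]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lifshits tails caused by algebraic decay are localised]{Lifshits tails caused by algebraic decay are localised:\\ Poisson and Bernoulli potentials of arbitrarily long range}
\author{Claude}
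\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Anderson localisation for Schr\"odinger operators on $\R^d$ whose random potential is generated by impurities with an algebraic tail, $f(x)\asymp(|x_1|^{\alpha_1}+\dots+|x_d|^{\alpha_d})^{-1}$. Every integrable decay is allowed, which in the isotropic case means every $\alpha>d$. No regularity of $f$ or of the disorder is needed, so that Poissonian and Bernoulli potentials are included, and a periodic magnetic field may be present. Near any energy at which the density of states vanishes faster than every power we obtain pure point spectrum with exponentially decaying eigenfunctions, dynamical localisation, and H\"older continuity of the integrated density of states. We verify this hypothesis at the bottom of the spectrum for repulsive impurities, and at every fluctuation edge of a bounded alloy. In the classical regime every edge of such an alloy is a fluctuation edge. The main tool is an almost optimal Wegner estimate for several cubes at once, valid far below the energy scale on which their potentials are approximately independent.
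\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Lifshits' description \cite{Lif63} of a disordered solid near a spectral edge consists of two assertions. The states close to the edge are exponentially rare, because each of them needs a large atypical region of the medium. Moreover, each of them is trapped in that region. The first assertion concerns the integrated density of states $N$ and is known as a Lifshits tail. The second is Anderson localisation. The standard models for both are the Poissonian and the alloy-type potential,
\begin{equation}\label{eq:models}
 V_\omega(x)=\sum_j f(x-\xi_{\omega,j})\qquad\text{and}\qquad V_\omega(x)=\sum_{j\in\Z^d}q_{\omega,j}\,f(x-j).
\end{equation}
An alloy of two kinds of atoms corresponds to Bernoulli variables $q_j$.

At the bottom $E_0$ of the spectrum the first assertion is well understood, however slowly the impurity potential $f\ge0$ decays. If $f(x)\asymp|x|^{-\alpha}$, then $|\log N(E)|=(E-E_0)^{-\eta+o(1)}$ with $\eta=d/2$ for $\alpha>d+2$ and $\eta=d/(\alpha-d)$ for $d<\alpha<d+2$, see \cite{DV75,Pas77,KS86,Mez87}. Kirsch and Warzel \cite{KW05} treated both models in (\ref{eq:models}) together and admitted anisotropic tails
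\begin{equation}\label{eq:tail}
 f(x)\asymp\Big(\sum_{i=1}^d|x_i|^{\alpha_i}\Big)^{-1},\qquad \gamma:=\sum_{i=1}^d\frac1{\alpha_i}<1 .
\end{equation}
The condition $\gamma<1$ says that $f$ is integrable. They found the exponent
\begin{equation}\label{eq:KW}
 \eta=\sum_{i=1}^d\max\Big\{\frac12,\frac1{\alpha_i(1-\gamma)}\Big\}.
\end{equation}
The case in which $\alpha_i(1-\gamma)<2$ for all $i$ is called the classical regime.

Much less is known about the second assertion. For compactly supported $f$, localisation in $d\ge2$ was proved by Bourgain and Kenig \cite{BK05} for Bernoulli couplings, by Germinet, Hislop and Klein \cite{GHK07} for the Poissonian model, and by Germinet and Klein \cite{GK13} for general bounded couplings. The lattice analogue has recently been obtained in all dimensions \cite{LLZ26}. These proofs rely on quantitative unique continuation and on the independence of the potential in distant regions. For algebraic tails, Kirsch, Stollmann and Stolz \cite{KSS98} proved pure point spectrum at band edges if the couplings have a bounded density and $\alpha$ exceeds a multiple of $d$, which is at least $2d$; see also \cite{Zen02,Chu19}.

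Bourgain \cite{Bou04} noticed, for an exponential tail on the lattice, that the tail itself can supply the regularity which Bernoulli variables lack; see \cite{LSZ25} for an extension. Chulaevsky \cite{Chu16a,Chu16b} developed this idea for algebraic tails and proved Wegner estimates and localisation for piecewise constant (``staircase'') profiles. He also reached the condition $\alpha>d$ in displacement models with a smooth homogeneous profile \cite{Chu22}. For such profiles a remote impurity acts on a cube almost like a constant. To our knowledge, localisation in $d\ge2$ has remained open for the Poissonian potential with an algebraic tail of any power, and for the Bernoulli alloy with $f(x)=(1+|x|)^{-\alpha}$.

In this paper we prove localisation throughout the range (\ref{eq:tail}), for measurable $f$ and without any regularity of the disorder. Theorem~\ref{thm:loc} shows that in these models \emph{every Lifshits tail is localised}, wherever in the spectrum it occurs. Theorem~\ref{thm:edge} provides such tails at the bottom of the spectrum and at all fluctuation edges of bounded alloys, including the edges of impurity bands. For earlier work on internal tails we refer to \cite{Klo99,KlW02}. The range (\ref{eq:tail}) cannot be enlarged, since the potential is infinite for $\gamma\ge1$.

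Let us explain the obstacle in the isotropic case. A cube has an eigenvalue within $\varepsilon$ of a typical energy with a probability of order at least $\varepsilon$. The impurities beyond distance $R$ may move its eigenvalues by $R^{d-\alpha}$. If one cuts them off in order to gain independence, one has to take $\varepsilon\ge R^{d-\alpha}$, and resonances are then rare in a volume $R^d$ only if $\alpha>2d$. A single impurity at distance $R$, however, contributes only $R^{-\alpha}$. We show in Proposition~\ref{prop:wegner} that $k$ small cubes at mutual distances $R$ are all resonant to this finer precision with probability at most $R^{-k\alpha+o(1)}$, as if they were independent and the disorder had a bounded density. This beats the number $R^{kd}$ of their positions exactly if $\alpha>d$.

The proof of that estimate applies a multidimensional form of the Littlewood--Offord--Erd\H{o}s argument \cite{Erd45,Lub66} to a sequence of nested shells. Arguments of this type entered localisation theory in \cite{Bou04,BK05}, and the reduction to Bernoulli variables follows the idea of \cite{AGKW09}. We then run a multiscale analysis in the tradition of \cite{FS83,DK89}. In our version a cube is not called bad merely because it is resonant. Bad cubes are therefore so unlikely that for them a crude cut-off is affordable.

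\section{Basic quantities and main results}

\subsection{Random potentials}
We write $|x|$ for the maximum norm, $\Lambda_j:=j+[-\frac12,\frac12[^d$ for the unit cell at $j\in\Z^d$, and $\chi_j$ for its indicator function. As in \cite{KW05}, the potential
\begin{equation}\label{eq:V}
 V_\omega(x):=\int_{\R^d}f(x-y)\,\mu_\omega(dy)
\end{equation}
is built from a random positive Borel measure $\mu$. We put $q_j:=\mu(\Lambda_j)$.

\begin{assumption}\label{ass:mu}
The restrictions of $\mu$ to the cells $\Lambda_j$, shifted to $\Lambda_0$, are independent and identically distributed. All moments of $q_0$ are finite, $\PP\{q_0>0\}>0$, and $\PP\{q_0<\varepsilon\}>0$ for every $\varepsilon>0$.
\end{assumption}

\begin{assumption}\label{ass:f}
The function $f:\R^d\to\R$ is bounded and Borel measurable. There are $\alpha_1,\dots,\alpha_d,f_-,f_+\in\,]0,\infty[$ with $\gamma:=\sum_i1/\alpha_i<1$ such that
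\begin{equation}\label{eq:f}
 f_-\le f(x)\sum_{i=1}^d|x_i|^{\alpha_i}\le f_+
\end{equation}
for all large $|x|$. Moreover, $f\ge0$ or $q_0$ is bounded.
\end{assumption}

Then $V_\omega$ is almost surely locally bounded, and it is bounded below by a non-random constant. The anisotropy is absorbed by the notation
\begin{equation}\label{eq:star}
 \alpha:=\max_i\alpha_i,\qquad D:=\gamma\alpha<\alpha,\qquad |x|_*:=\max_i|x_i|^{\alpha_i/\alpha}.
\end{equation}
Indeed, $|x-y|_*$ is a metric whose balls of radius $r$ have volume $2^dr^D$, and $f(x)\asymp|x|_*^{-\alpha}$ at infinity.

\subsection{Examples}
\begin{enumerate}
\item[(P)] \emph{Poisson measures} with a non-zero $\Z^d$-periodic intensity, together with $f\ge0$. The points may carry independent, identically distributed positive weights with finite moments.
\item[(A)] \emph{Bounded alloys}, $\mu=\sum_jq_j\delta_j$, where the support $S$ of the law of $q_0$ satisfies $\min S=0$ and $0<q_+:=\max S<\infty$. Every non-degenerate compactly supported law can be brought into this form by moving a periodic function into the background potential. In the same way, the substitution $q_j\mapsto q_+-q_j$ covers negative tails.
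\item[(D)] \emph{Displaced alloys}, $\mu=\sum_jq_j\delta_{j+y_j}$, with $q_j$ as in (A) and independent, identically distributed $y_j\in\Lambda_0$.
\end{enumerate}

\subsection{Random Schr\"odinger operators and their density of states}
On $L^2(\R^d)$ we consider
\[
 H(V):=\nabla_A^2+U+V,\qquad \nabla_A:=-i\nabla-A,\qquad H_\omega:=H(V_\omega).
\]

\begin{assumption}\label{ass:U}
The real function $U$ is bounded and $\Z^d$-periodic. The vector potential $A\in C^1(\R^d;\R^d)$ has a $\Z^d$-periodic field $dA$, for instance a constant or vanishing one.
\end{assumption}

Assumptions~\ref{ass:mu}--\ref{ass:U} are in force from now on. The operator $H_\omega$ is essentially self-adjoint on $C_c^\infty(\R^d)$ \cite{LS81} and ergodic with respect to magnetic translations. We denote its almost sure spectrum by $\Sigma$ and its spectral projections by $P_\omega(\cdot)$. The density of states measure
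\[
 \nu(J):=\EE\big[\tr\chi_0P_\omega(J)\chi_0\big]
\]
has support $\Sigma$ and distribution function $N$. For an interval $I$ and $x,y\in\Z^d$ the eigenfunction correlator is
\[
 \Gamma_\omega(x,y;I):=\sup_{|F|\le1}\big\|\chi_xF(H_\omega)P_\omega(I)\chi_y\big\|_1 ,
\]
where $F$ runs over Borel functions and $\|\cdot\|_1$ is the trace norm. We write $\|u\|_B$ for the norm in $L^2(B)$, and $\|u\|_x:=\|u\|_{\Lambda_x}$.

An \emph{edge} is an endpoint of a component of $\R\setminus\Sigma$. For a bounded alloy, the sequences $q\in S^{\Z^d}$ are called \emph{admissible}, and $H_q$ is the corresponding operator. We call an edge a \emph{fluctuation edge} if it lies outside $\spec H_q$ for at least one admissible $q$. For example, every edge outside $\spec H(0)$ is a fluctuation edge.

\subsection{Localisation in Lifshits tails}
The following theorem is our main result.

\begin{theorem}\label{thm:loc}
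Let $\theta\in\,]\gamma,1[$, and let $E_*\in\R$ satisfy
\begin{equation}\label{eq:thin}
 \nu([E_*-\delta,E_*+\delta])=O(\delta^p)\quad\text{as }\delta\downarrow0,\text{ for every }p>0.
\end{equation}
Then there are an open interval $I\ni E_*$ and constants $m,\zeta,C>0$ such that the following holds.
\begin{enumerate}
\item Almost surely the spectrum of $H_\omega$ in $I$ is pure point, and every eigenfunction $u$ with eigenvalue in $I$ obeys $\limsup_{|x|\to\infty}|x|^{-1}\log\|u\|_x\le-m$.
\item Almost surely $\sup_ye^{|x-y|^\zeta}\,\Gamma_\omega(x,y;I)<\infty$ for every $x$. In particular,
\[
 \sup_{t\in\R}\big\|\,|\cdot|^p\,e^{-itH_\omega}P_\omega(I)\varphi\big\|<\infty
\]
for all $p>0$ and all compactly supported $\varphi\in L^2(\R^d)$.
\item $\EE[\Gamma_\omega(x,y;I)]\le C|x-y|_*^{-\theta\alpha}$ for $x\ne y$. This bound is summable over $y$.
\item $\nu(J)\le C|J|^\theta$ for all intervals $J\subset I$.
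\end{enumerate}
\end{theorem}

The second theorem supplies the hypothesis (\ref{eq:thin}).

\begin{theorem}\label{thm:edge}
Suppose that either
\begin{enumerate}
\item[\rm(a)] $f\ge0$ and $E_*=\inf\Sigma$, or
\item[\rm(b)] $E_*$ is a fluctuation edge of a bounded alloy.
\end{enumerate}
Then there is $c>0$ such that, for all small $\delta>0$,
\begin{equation}\label{eq:lif}
 \nu([E_*-\delta,E_*+\delta])\le\exp\big(-c\,\delta^{-\gamma/(1-\gamma)}\big).
\end{equation}
Moreover, every edge of a bounded alloy is a fluctuation edge if $\alpha(1-\gamma)<2$, or if $f\ge0$ and $S$ is an interval.
\end{theorem}

\begin{corollary}
The conclusions of Theorem~\ref{thm:loc} hold in cases {\rm(a)} and {\rm(b)}. In particular, let $f\ge0$ be bounded with $f(x)\asymp|x|^{-\alpha}$ at infinity. Then in every dimension the Poissonian and the Bernoulli model are localised at the bottom of the spectrum for all $\alpha>d$. For $d<\alpha<d+2$ the Bernoulli model is localised at every spectral edge.
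\end{corollary}

\begin{remarks}
(i) The results cover the quantum, the quantum-classical and the classical regime of \cite{KW05}. In the last one, (\ref{eq:KW}) shows that the exponent in (\ref{eq:lif}) cannot be improved in general.

(ii) In some respects our hypotheses are stronger than those of \cite{KW05}. We take $f$ and $U$ bounded and all $\alpha_i$ finite, we use all moments of $q_0$, and the lower bound in (\ref{eq:f}) is pointwise. In particular, singular disorder with exponential tails is not treated here.

(iii) The lower bound in (\ref{eq:f}) takes the place of unique continuation. For couplings with a bounded density it may be traded for a covering condition, see Appendix~\ref{app}.
\end{remarks}

\section{Basic inequalities and auxiliary results}\label{sec:basic}

All energies below lie in $[E_*-1,E_*+1]$. A \emph{potential} is a locally bounded real function which is bounded below by a constant fixed once and for all. This covers $V_\omega$ and all the modifications of it that we use. The letters $c,C$ denote positive non-random constants whose values may change. For $x\in\Z^d$ and an integer $L$ we set
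\[
 Q_L(x):=\{y\in\R^d:|y-x|<L+\tfrac12\}.
\]

\subsection{Elementary facts about the impurity potential}
With $\kappa:=\alpha/\min_i\alpha_i$ we have
\begin{equation}\label{eq:compare}
 |x|^{1/\kappa}\le|x|_*\le|x|\quad\text{for }|x|\ge1,\qquad |x|_*\le1\quad\text{for }|x|\le1 .
\end{equation}
Counting lattice points in cuboids gives, for large $r$ and fixed $b>D$,
\begin{equation}\label{eq:count}
 \#\{j\in\Z^d:r\le|j|_*<2r\}\asymp r^D,\qquad \sum_{|j|_*\ge r}|j|_*^{-b}\asymp r^{D-b}.
\end{equation}
The same holds on any fixed sublattice of full rank. We fix a large integer $r_0$ and put $w(x):=|x|_*^{-\alpha}$ outside $Q_{r_0}(0)$ and $w:=0$ inside. By (\ref{eq:f}) there are constants $c_0,C_0$, independent of $r_0$, with
\begin{equation}\label{eq:w}
 c_0\,w(x-j)\le f(x-y)\le C_0\,w(x-j)\qquad\text{for }y\in\Lambda_j,\ x\notin Q_{r_0}(j).
\end{equation}

\subsection{Lower norms and growth of solutions}
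For an open cube $Q$ we define the lower norm
\[
 \rho(Q,E):=\inf\big\{\|(H(V)-E)\varphi\|:\varphi\in C_c^\infty(Q),\ \|\varphi\|=1\big\}.
\]
The infimum is unchanged if $H^2$-functions with compact support in $Q$ are admitted. It decreases as $Q$ grows, and it changes by at most $z$ if $V-E$ changes by at most $z$ on $Q$. It is bounded below by the distance from $E$ to the spectrum of $H(V)$, and also by the distance to the spectrum of the Dirichlet restriction of $H(V)$ to $Q$.

\begin{lemma}\label{lem:growth}
There are $C_1,c_1>0$ with the following properties. Let $V$ be a potential, $u\in H^2_{\rm loc}(\R^d)$ and $\psi:=(H(V)-E)u$, and abbreviate $Q_r:=Q_r(x)$.
\begin{enumerate}
\item For integers $r\ge0$ and $h\ge1$,
\[
 \rho(Q_{r+h},E)\,\|u\|_{Q_r}\le C_1h^{-1}\|u\|_{Q_{r+h+1}\setminus Q_{r-1}}+C_1\|\psi\|_{Q_{r+h+1}}.
\]
\item If $\rho(Q_L,E)\ge\delta$ with $0<\delta\le1$, and $0\le r\le L$, then
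\[
 \|u\|_{Q_r}\le e^{1-c_1\delta(L-r)}\|u\|_{Q_L}+2C_1\delta^{-1}\|\psi\|_{Q_L}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For real $\phi\in C_c^\infty(\R^d)$ we have
\begin{gather}
 (H(V)-E)\phi u=\phi\psi-2i\nabla\phi\cdot\nabla_Au-(\Delta\phi)u,\label{eq:comm}\\
 \langle\phi u,(H(V)-E)\phi u\rangle=\|u\nabla\phi\|^2+\operatorname{Re}\langle\phi^2u,\psi\rangle.\label{eq:ims}
\end{gather}
Since $U+V-E$ is bounded below, (\ref{eq:ims}) implies
\begin{equation}\label{eq:cacc}
 \|\nabla_Au\|_y\le C\big(\|u\|_{Q_1(y)}+\|\psi\|_{Q_1(y)}\big).
\end{equation}
Choose $\phi\in C_c^\infty(Q_{r+h})$ with $0\le\phi\le1$, $\phi=1$ on $Q_r$ and $|\nabla\phi|,|\Delta\phi|\le C/h$. Its derivatives vanish outside the cells with $r<|y-x|\le r+h$. Thus (i) follows from (\ref{eq:comm}) and (\ref{eq:cacc}).

For (ii) let $h:=\lceil eC_1/\delta\rceil$. As long as $r+h+1\le L$, part (i) gives
\[
 \|u\|_{Q_r}\le e^{-1}\|u\|_{Q_{r+h+1}}+C_1\delta^{-1}\|\psi\|_{Q_L}.
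\]
We iterate this $\lfloor(L-r)/(h+1)\rfloor$ times.
\end{proof}

\subsection{Dirichlet eigenvalues and generalised eigenfunctions}
By the diamagnetic inequality \cite{AHS78,Sim82}, the kernel of $e^{-H(V)}$ and those of its Dirichlet versions are dominated by a fixed multiple of the free heat kernel. Hence, uniformly in $V$, the Dirichlet restriction to $Q=Q_\ell(x)$, $\ell\ge1$, has at most $C\ell^d$ eigenvalues below $E_*+2$. If its $n$-th eigenvalue $\lambda(V)$ is one of these and $p\ge d+2$, then
\begin{equation}\label{eq:lip}
 |\lambda(V')-\lambda(V)|\le C_p\|V'-V\|_{L^p(Q)}
\end{equation}
whenever the norm on the right is below a constant depending on $p$. Indeed, the H\"older, Sobolev and diamagnetic inequalities give
\[
 |\langle\varphi,(V'-V)\varphi\rangle|\le C_p\|V'-V\|_{L^p(Q)}\,\langle\varphi,(H(V)+C)\varphi\rangle,\qquad\varphi\in C_c^\infty(Q),
\]
and (\ref{eq:lip}) follows from the min-max principle.

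A \emph{solution} at energy $E$ is a function $u\in H^2_{\rm loc}(\R^d)$ with $H_\omega u=Eu$. By elliptic regularity this includes all distributional solutions in $L^2_{\rm loc}$. We use the generalised eigenfunction expansion \cite{PSW89}, \cite[Sec.~C.5]{Sim82}, whose trace hypothesis follows from the heat kernel bound. It states that for a bounded interval $J$ there are a finite measure $\varsigma$ on $J$ and solutions $u_{E,i}$, $i\in\N$, measurable in $E$ and with $\sum_i\|(1+|\cdot|)^{-d}u_{E,i}\|^2=1$, such that
\begin{equation}\label{eq:exp}
 \chi_xF(H_\omega)P_\omega(J)\chi_y=\int_JF(E)\sum_i|\chi_xu_{E,i}\rangle\langle\chi_yu_{E,i}|\;\varsigma(dE)
\end{equation}
for all bounded Borel functions $F$. For $J\subset[E_*-1,E_*+1]$ we have in particular
\begin{equation}\label{eq:trace}
 \int_J\sum_i\|u_{E,i}\|_x^2\;\varsigma(dE)=\tr\chi_xP_\omega(J)\chi_x\le C .
\end{equation}

\section{Simultaneous resonances}\label{sec:wegner}

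This section does not use (\ref{eq:thin}). Its main result is the following joint Wegner estimate. It will be essential that $\beta$ does not depend on $k$.

\begin{proposition}\label{prop:wegner}
For every $\sigma\in\,]0,\alpha[$ there is $\beta=\beta(\sigma)>0$ such that the following holds for every $k\in\N$ and all $R\ge R_0(\sigma,k)$. If $1\le\ell\le R^\beta$, and $z_1,\dots,z_k\in\Z^d$ satisfy $|z_i-z_{i'}|_*\ge R$ for $i\ne i'$, then for all $E\in[E_*-1,E_*+1]$
\[
 \PP\big\{\rho(Q_\ell(z_i),E)\le R^{-\alpha}\text{ for }i=1,\dots,k\big\}\le R^{-k(\alpha-\sigma)} .
\]
\end{proposition}

\subsection{Nested shells}
For small $\tau>0$ let $\vartheta:=1-\gamma/2-\tau\in\,]0,1[$. Since $\frac D2(1-\vartheta)^{-1}\to D/\gamma=\alpha$ as $\tau\downarrow0$, we can fix $\tau$ and $s\in\N$ such that the decreasing radii
\[
 r_t:=R^{(1-\tau)\vartheta^{t-1}},\qquad t=1,\dots,s,
\]
satisfy
\begin{equation}\label{eq:product}
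 \prod_{t=1}^sr_t^{-D/2}\le R^{-(\alpha-\sigma/2)} .
\end{equation}
We put $\beta:=\min\{\sigma/(4d),\,(1-\tau)\vartheta^{s-1}/2\}$. Until the end of the proof of Proposition~\ref{prop:wegner}, constants may depend on $\sigma$ and $k$, and $R$ is large. We write $Q^i:=Q_\ell(z_i)$ and introduce the pairwise disjoint shells
\[
 J_{i,t}:=\{j\in\Z^d:r_t\le|j-z_i|_*<2r_t\},\qquad J_t:=\bigcup_{i=1}^kJ_{i,t}.
\]
Since $\ell\le r_s^{1/2}$, the bounds (\ref{eq:w}) give, for $x\in Q^i$ and $y\in\Lambda_j$,
\begin{equation}\label{eq:influence}
\begin{aligned}
 c_2r_t^{-\alpha}&\le f(x-y)\le C_2r_t^{-\alpha}&&\text{if }j\in J_{i,t},\\
 0&\le f(x-y)\le C_2R^{-\alpha}&&\text{if }j\in J_t\setminus J_{i,t}.
\end{aligned}
\end{equation}
Let $v_j(x):=\int_{\Lambda_j}f(x-y)\,\mu(dy)$ be the contribution of the cell $\Lambda_j$. By averaging out the shells that lie outside the $t$-th one we obtain the potentials
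\[
 V^{(t)}:=V_\omega-\sum_{t'<t}\ \sum_{j\in J_{t'}}\big(v_j-\EE[v_j]\big).
\]
Thus $V^{(1)}=V_\omega$, and $V^{(t)}$ does not depend on the cells in $J_1\cup\dots\cup J_{t-1}$.

\begin{lemma}\label{lem:average}
There is $p\ge d+2$, depending on $\sigma$ and $k$, such that with probability at least $1-R^{-k\alpha}$
\begin{equation}\label{eq:average}
 \|V_\omega-V^{(t)}\|_{L^p(Q^i)}\le r_t^{-\alpha}\qquad\text{for all }i\le k,\ t\le s.
\end{equation}
\end{lemma}

\begin{proof}
Let $t\ge2$ and $x\in Q^i$. The variables $v_j(x)$ are independent, and $0\le v_j(x)\le C_2q_jr_{t'}^{-\alpha}$ for $j\in J_{t'}$. The Marcinkiewicz--Zygmund inequality and (\ref{eq:count}) yield
\[
 \EE\big[|V_\omega(x)-V^{(t)}(x)|^p\big]^{1/p}\le C_p\Big(\sum_{t'<t}r_{t'}^{D-2\alpha}\Big)^{1/2}\le C_p'\,r_{t-1}^{D/2-\alpha}=C_p'\,r_t^{-\alpha}\,r_{t-1}^{-\alpha\tau}.
\]
We integrate the $p$-th power over $Q^i$ and use Markov's inequality. It follows that (\ref{eq:average}) fails with probability at most $C_p''\ell^dr_s^{-p\alpha\tau}$. For a sufficiently large fixed $p$ this is below $R^{-k\alpha}$ for all large $R$.
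\end{proof}

\subsection{Anti-concentration from a single shell}
We fix indices $n_1,\dots,n_k$ and let $\lambda_i(V)$ be the $n_i$-th Dirichlet eigenvalue of $H(V)$ on $Q^i$.

\begin{lemma}\label{lem:shell}
For every $M>0$ there is $C$, independent of the indices, such that for each $t\le s$ the conditional probability of
\[
 \mathcal R_t:=\big\{|\lambda_i(V^{(t)})-E|\le Mr_t^{-\alpha}\text{ for }i=1,\dots,k\big\},
\]
given all cells outside $J_t$, is at most $Cr_t^{-kD/2}$.
\end{lemma}

\begin{proof}
Choose $0<a_1<a_2$ with $\PP\{a_1\le q_0\le a_2\}>0$ and put $\varepsilon:=c_2a_1/(2C_2)<a_1$. Let $\mathsf P$ be the law of one cell. Let $\mathsf P_0$ and $\mathsf P_1$ be this law conditioned on $q_0\le\varepsilon$ and on $a_1\le q_0\le a_2$, respectively. Both events have positive probability, so
\[
 \mathsf P=\pi_0\,\tfrac12(\mathsf P_0+\mathsf P_1)+(1-\pi_0)\,\mathsf P'
\]
for some $\pi_0\in\,]0,1[$ and some probability measure $\mathsf P'$.

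We may therefore sample the cells in $J_t$ as follows. Each is declared free with probability $\pi_0$, independently. The other cells are drawn from $\mathsf P'$. For each free cell we draw a light configuration from $\mathsf P_0$ and a heavy one from $\mathsf P_1$. We put the $N_i$ free cells of $J_{i,t}$ in a uniformly random order and draw a number $b_i$ from the binomial law with parameters $N_i$ and $\frac12$. The first $b_i$ of these cells receive their heavy configuration, and the rest their light one. This has the same effect as tossing a fair coin for every free cell.

Now condition on everything except $b=(b_1,\dots,b_k)$. By (\ref{eq:influence}), changing one cell of $J_{i,t}$ from light to heavy raises the potential everywhere on $Q^i$ by at least
\[
 h:=(c_2a_1-C_2\varepsilon)\,r_t^{-\alpha}=\tfrac12c_2a_1r_t^{-\alpha}.
\]
On the other cubes it changes the potential by at most $C_2a_2R^{-\alpha}\le h/(2k)$, because $r_t\le R^{1-\tau}$.

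Suppose that $b$ and $b'$ both lead to $\mathcal R_t$. Choose $i$ with $|b_i-b_i'|=|b-b'|$, where we may assume $b_i\ge b_i'$. On $Q^i$ the potential belonging to $b$ exceeds the one belonging to $b'$ by at least
\[
 |b-b'|\,h-(k-1)\,|b-b'|\,\frac h{2k}\ge|b-b'|\,\frac h2 .
\]
By the min-max principle the two values of $\lambda_i$ differ by at least this amount. Hence $|b-b'|\le8M/(c_2a_1)$, and only a bounded number of vectors $b$ lead to $\mathcal R_t$.

Each value of $b$ has probability at most $\prod_i(N_i+1)^{-1/2}$. The $N_i$ are independent binomial variables, and
\[
 \EE\big[(N_i+1)^{-1/2}\big]\le\EE\big[(N_i+1)^{-1}\big]^{1/2}\le(\pi_0\,\#J_{i,t})^{-1/2}\le Cr_t^{-D/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wegner}]
On the event in question there are indices $n_i\le C\ell^d$ with $|\lambda_i(V_\omega)-E|\le R^{-\alpha}$ for all $i$. If in addition (\ref{eq:average}) holds, then by (\ref{eq:lip}) all the events $\mathcal R_1,\dots,\mathcal R_s$ occur, with $M:=1+C_p$.

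The events $\mathcal R_{t+1},\dots,\mathcal R_s$ do not depend on the cells in $J_t$. We can thus apply Lemma~\ref{lem:shell} for $t=1,\dots,s$ in turn. With (\ref{eq:product}) this gives
\[
 \PP(\mathcal R_1\cap\dots\cap\mathcal R_s)\le C\prod_{t=1}^sr_t^{-kD/2}\le CR^{-k(\alpha-\sigma/2)}.
\]
There are at most $C\ell^{kd}\le CR^{k\sigma/4}$ choices of the indices. The total probability is therefore at most $CR^{-k(\alpha-3\sigma/4)}+R^{-k\alpha}$, which proves the claim for large $R$.
\end{proof}

\subsection{Sparseness of resonant cubes}
The next statement holds for all energies at once. It involves only the maximum norm, so that the multiscale analysis can work with ordinary cubes. We call points \emph{$r$-separated} if their mutual distances in the maximum norm exceed $r$.

\begin{proposition}\label{prop:sparse}
There is $a_0\ge1$ such that for every $p>0$ there is $K(p)\in\N$ with the following property. Let $L$ be large, $1\le\ell\le L^{1/a_0}$ and $x\in\Z^d$. Then with probability at least $1-L^{-p}$ none of the sets
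\[
 X_E:=\big\{z\in\Z^d:|z-x|\le L,\ \rho(Q_\ell(z),E)<2L^{-\alpha}\big\},\qquad|E-E_*|\le1,
\]
contains $K(p)$ points which are $\sqrt L$-separated.
\end{proposition}

\begin{proof}
Fix $\eta\in\,]\gamma,1[$ and $T\in\N$ with $\kappa\eta^T\le\frac14$. Define $\sigma>0$ by $D/\eta=\alpha-2\sigma$, and put $a_0:=1/(\beta(\sigma)\eta^T)$ and $R_t:=L^{\eta^t}$ for $0\le t\le T$. Then $\ell\le R_t^{\beta(\sigma)}$ for all these $t$.

Consider the event that, for some $E$, some $t<T$ and some lattice point $y\in Q_L(x)$, the set $X_E\cap\{z:|z-y|_*\le R_t\}$ contains $k$ points at mutual $|\cdot|_*$-distances at least $R_{t+1}$. We replace $E$ by the nearest point of a grid of mesh at most $L^{-\alpha}$. At that energy the $k$ lower norms are below $3L^{-\alpha}\le R_{t+1}^{-\alpha}$. By Proposition~\ref{prop:wegner} and $R_t^D=R_{t+1}^{\alpha-2\sigma}$, the event has probability at most
\[
 CL^{d+\alpha}\sum_{t<T}\big(CR_t^D\big)^k\,R_{t+1}^{-k(\alpha-\sigma)}\le C_k\,L^{d+\alpha-k\sigma\eta^T}.
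\]
For a suitable $k=k(p)$ and large $L$ this is below $L^{-p}$.

Outside this event, choosing a maximal separated subset shows that the part of $X_E$ in any of these balls of radius $R_t$ is covered by at most $k$ such balls of radius $R_{t+1}$. By (\ref{eq:compare}), $X_E$ lies in the ball of radius $L$ about $x$. It is hence covered by $k^T$ balls of radius $R_T$. Each of them has diameter at most $2R_T^\kappa\le\sqrt L$ in the maximum norm. We take $K(p):=k^T+1$.
\end{proof}

\section{Multiscale analysis}\label{sec:msa}

We now assume (\ref{eq:thin}) and choose the parameters in the following order. Let $\sigma:=(1-\theta)\alpha/2$ and $\beta:=\beta(\sigma)$. Fix integers $a$ and $K$ and a number $p$ by
\begin{equation}\label{eq:param}
 a\ge\max\Big\{a_0,\ \frac\kappa\beta,\ \frac{4\kappa\alpha}{\alpha-D}\Big\},\qquad p:=\alpha a^3,\qquad K\ge\max\{K(2p),4a\}.
\end{equation}
Note that $a\ge4$ and $p\ge4ad$. Finally, $L_0$ is an integer which is large in terms of all these choices. We put
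\begin{gather*}
 L_{n+1}:=L_n^a,\qquad I:=\big]E_*-L_0^{-1/4},E_*+L_0^{-1/4}\big[,\\
 m_0:=L_0^{-1/3},\qquad m_{n+1}:=m_n-3L_n^{-1/2}.
\end{gather*}
Then $m_n\ge m_0/2$ for all $n$.

\subsection{Bad points and decay of solutions}
The parameter $t$ in the next definition is a safety margin.

\begin{definition}
Let a potential $V$, an energy $E$ and $t\ge0$ be given. A point $x\in\Z^d$ is
\begin{enumerate}
\item \emph{$(0,t)$-bad} if $\rho(Q_{L_0}(x),E)<L_0^{-1/4}+t$;
\item \emph{$(n,t)$-singular} if it is $(n,t)$-bad or $\rho(Q_{L_n}(x),E)<L_{n+1}^{-\alpha}+t$;
\item \emph{$(n+1,t)$-bad} if there are $2K$ points $y$ with $|y-x|\le L_{n+1}-L_n$ which are $(n,t)$-singular and $\sqrt{L_{n+1}}$-separated;
\item \emph{$n$-regular} if every solution $u$ at energy $E$ satisfies
\[
 \|u\|_x\le e^{-m_nL_n}\max_{|y-x|\le L_n}\|u\|_y .
\]
\end{enumerate}
\end{definition}

Badness persists if $t$ is increased. By induction on $n$ it also has the following stability property:
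\begin{equation}\label{eq:stable}
 \begin{gathered}
 \text{if $x$ is $(n,t)$-bad for $V$, and $|V-V'|\le z$ on $Q_{L_n}(x)$,}\\
 \text{then $x$ is $(n,t+z)$-bad for $V'$.}
 \end{gathered}
\end{equation}

\begin{lemma}\label{lem:det}
A point which is not $(n,0)$-singular is $n$-regular. For $n\ge1$ the same conclusion holds if $x$ is not $(n,0)$-bad and $\rho(Q_{L_n}(x),E)\ge\exp(-\sqrt{L_{n-1}})$.
\end{lemma}

\begin{proof}
For $n=0$, Lemma~\ref{lem:growth}(ii) gives $\|u\|_x\le\exp(1-c_1L_0^{3/4})\|u\|_{Q_{L_0}(x)}$. This suffices because $m_0L_0=L_0^{2/3}$. For $n\ge1$ the second assertion implies the first. We prove the second one at level $n+1$, assuming the first one at level $n$.

Write $\ell:=L_n$, $L:=L_{n+1}$ and $M(r):=\max_{|y-x|\le r}\|u\|_y$. Call an integer $r\in[0,L-\ell-2]$ clean if no $y$ with $r\le|y-x|\le r+2$ is $(n,0)$-singular. Since $x$ is not bad, all singular points with $|y-x|\le L-\ell$ lie within distance $\sqrt L$ of fewer than $2K$ points. Hence at most $10K\sqrt L$ radii fail to be clean. For clean $r$, Lemma~\ref{lem:growth}(i) with $h=1$ and the induction hypothesis give
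\[
 M(r)\le C_1e^{\sqrt\ell}(2L+1)^{d/2}\max_{r\le|y-x|\le r+2}\|u\|_y\le e^{2\sqrt\ell-m_n\ell}\,M(r+\ell+2).
\]
Starting at $r=0$, we advance by $\ell+2$ from a clean radius and by $1$ from any other, until $r>L-\ell-2$. The number of long steps is at least
\[
 \frac{L-\ell-2-10K\sqrt L}{\ell+2}\ge\frac L\ell\Big(1-\frac{10K+5}\ell\Big).
\]
As $M$ is non-decreasing, we obtain $M(0)\le\exp\big(-(m_n-3\ell^{-1/2})L\big)M(L)$.
\end{proof}

\subsection{The probability of bad points}
Let $t_n:=L_n^{-\alpha}$, and let $\mathcal B_n(x)$ be the event that $x$ is $(n,t_n)$-bad for $V_\omega$ and some $E\in I$. The set of such energies is open, so it is enough to test rational ones, and $\mathcal B_n(x)$ is measurable.

\begin{proposition}\label{prop:bad}
$\PP(\mathcal B_n(x))\le L_n^{-p}$ for all $n\ge0$ and $x\in\Z^d$.
\end{proposition}

\begin{proof}
Put $\delta:=3L_0^{-1/4}$ and $J:=[E_*-2\delta,E_*+2\delta]$. On $\mathcal B_0(x)$ there is a normalised $\varphi\in C_c^\infty(Q_{L_0}(x))$ with $\|(H_\omega-E_*)\varphi\|<\delta$. Consequently,
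\[
 \sum_{|y-x|\le L_0}\tr\chi_yP_\omega(J)\chi_y\ge\|P_\omega(J)\varphi\|^2\ge\tfrac34 .
\]
By Markov's inequality and (\ref{eq:thin}), $\PP(\mathcal B_0(x))\le\frac43(2L_0+1)^d\nu(J)\le L_0^{-p}$.

For the induction step write $\ell:=L_n$ and $L:=L_{n+1}$. On $\mathcal B_{n+1}(x)$ there are an energy $E\in I$ and $K$ lattice points $y\in Q_L(x)$ which are $\sqrt L$-separated and for which one of two alternatives holds. Either $\rho(Q_\ell(y),E)<2L^{-\alpha}$ for all of them, or all of them are $(n,t_{n+1})$-bad. By Proposition~\ref{prop:sparse} the first alternative has probability at most $L^{-2p}$.

For the second one, let $V^y$ be the potential generated by the cells with $|j-y|\le\sqrt L/2$. By (\ref{eq:compare}) and (\ref{eq:param}) the omitted cells satisfy $|j-y|_*\ge s:=\frac12\ell^{2\alpha/(\alpha-D)}$, which is much larger than $\ell$. On $Q_\ell(y)$ we therefore have
\[
 |V_\omega-V^y|\le Z_y:=C\sum_{|j-y|_*\ge s}q_j\,|j-y|_*^{-\alpha}.
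\]
Minkowski's inequality and (\ref{eq:count}) give $\EE[Z_y^r]^{1/r}\le C_r\ell^{-2\alpha}$ for all $r\ge1$. Using a large fixed $r$, we obtain
\begin{equation}\label{eq:Z}
 \PP\{Z_y>t_n/4\}\le L^{-2p-d}.
\end{equation}
Let $\mathcal B'(y)$ be the event that $y$ is $(n,t_n/2)$-bad for $V^y$ and some $E\in I$. These events are independent for $\sqrt L$-separated points. By (\ref{eq:stable}), (\ref{eq:Z}) and the induction hypothesis, $\PP(\mathcal B'(y))\le2\ell^{-p}$. On the other hand $t_{n+1}\le t_n/4$. So if $y$ is $(n,t_{n+1})$-bad for $V_\omega$ and $Z_y\le t_n/4$, then $\mathcal B'(y)$ occurs. Altogether,
\[
 \PP(\mathcal B_{n+1}(x))\le L^{-2p}+(3L)^dL^{-2p-d}+\big((3L)^d\,2\ell^{-p}\big)^K .
\]
Since $p\ge4ad$ and $K\ge4a$, the last term is at most $\ell^{-pK/2}\le L^{-2p}$. Thus the sum is below $L^{-p}$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $\mathcal C_n(x,y)$ be the event that for some $E\in I$ neither $x$ nor $y$ is $n$-regular. If $n\ge1$ and $L_{n+1}\le|x-y|\le L_{n+3}$, then $\mathcal C_n(x,y)$ is contained in an event of probability at most $C|x-y|_*^{-\theta\alpha}$.
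\end{lemma}

\begin{proof}
Let $R:=|x-y|_*$. By (\ref{eq:compare}) and (\ref{eq:param}) we have $L_n^{1/\beta}\le R\le L_{n+3}$. The event $\mathcal B_n(x)\cup\mathcal B_n(y)$ has probability at most $2L_n^{-p}\le2R^{-\alpha}$. On the rest of $\mathcal C_n(x,y)$, Lemma~\ref{lem:det} provides $E\in I$ with
\[
 \max\big\{\rho(Q_{L_n}(x),E),\ \rho(Q_{L_n}(y),E)\big\}<\exp\big(-\sqrt{L_{n-1}}\big)\le\tfrac12R^{-\alpha}.
\]
We pass to a grid of $CR^\alpha$ energies and apply Proposition~\ref{prop:wegner} with $k=2$. The resulting probability is at most $CR^{\alpha-2(\alpha-\sigma)}=CR^{-\theta\alpha}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loc} -- first part: pure point spectrum}
Since $\theta\alpha>D$, the sum over $y$ of the bounds in Lemma~\ref{lem:pair} is at most $CL_{n+1}^{-(\theta\alpha-D)/\kappa}$, which is summable in $n$. By the Borel--Cantelli lemma the following holds almost surely, for every $x$, all $n\ge n_0(\omega,x)$ and all $E\in I$:
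\begin{equation}\label{eq:alt}
 \text{$x$ is $n$-regular, or every $y$ with $L_{n+1}\le|y-x|\le L_{n+3}$ is $n$-regular.}
\end{equation}

Let $u\ne0$ be a solution at an energy $E\in I$ with $\|u\|_y\le C_u(1+|y|)^d$, and pick $x$ with $\|u\|_x>0$. For large $n$ the point $x$ cannot be $n$-regular, so the second alternative in (\ref{eq:alt}) holds. Given a distant point $y$, choose $n$ with $2L_{n+1}\le|y-x|<2L_{n+2}$. All points within distance $|y-x|/2$ of $y$ are $n$-regular. We apply the definition of regularity $\lfloor|y-x|/(2L_n)\rfloor$ times and find
\[
 \|u\|_y\le C_u\big(1+|x|+2|y-x|\big)^d\exp\Big[-\frac{m_0}2\Big(\frac{|y-x|}2-L_n\Big)\Big].
\]
Hence $u$ decays as claimed, with $m:=m_0/4$. This applies to all eigenfunctions and to all non-zero $u_{E,i}$ in (\ref{eq:exp}) with $J=I$. So $\varsigma$-almost every $E\in I$ is an eigenvalue. There are only countably many eigenvalues, and by (\ref{eq:exp}) the spectral projection of their complement in $I$ vanishes. This proves (i). \qed

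\subsection{Proof of Theorem~\ref{thm:loc} -- final parts}
From (\ref{eq:exp}), (\ref{eq:trace}) and the Cauchy--Schwarz inequality we get
\[
 \Gamma_\omega(x,y;I)\le\int_I\sum_i\|u_{E,i}\|_x\|u_{E,i}\|_y\;\varsigma(dE)\le C .
\]
Let $L_{n+1}\le|x-y|<L_{n+2}$ with $n\ge1$. Outside $\mathcal C_n(x,y)$, at each energy one of the two factors can be estimated by regularity. The same argument then gives
\[
 \Gamma_\omega(x,y;I)\le CL_n^{d/2}e^{-m_0L_n/2}\le Ce^{-|x-y|^\zeta},\qquad\zeta:=1/(2a^2).
\]
Together with (\ref{eq:alt}) this proves the first claim of (ii), and the second follows by summing over $y$. Together with Lemma~\ref{lem:pair} it proves (iii).

For (iv) it suffices to consider short intervals $J\subset I$. Write $|J|=\frac12R^{-\alpha}$ and choose $n\ge1$ with $L_{n+1}\le R<L_{n+2}$. If the origin fails to be $n$-regular for some $E\in J$, then by Lemma~\ref{lem:det} either $\mathcal B_n(0)$ occurs, or $\rho(Q_{L_n}(0),\cdot)\le R^{-\alpha}$ at the midpoint of $J$. This has probability at most $L_n^{-p}+R^{-(\alpha-\sigma)}\le2R^{-\theta\alpha}$. Otherwise (\ref{eq:trace}) gives $\tr\chi_0P_\omega(J)\chi_0\le CL_n^de^{-m_0L_n}$. Since the trace is always bounded, $\nu(J)\le CR^{-\theta\alpha}$. \qed

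\section{Upper bound on the density of states}\label{sec:edge}

The difficulty in Theorem~\ref{thm:edge} lies in case (b). A change of one Bernoulli coupling may carry eigenvalues across the gap, so the energy is not monotone in any useful sense. We will only change impurities which sit deep inside a region that states near the edge cannot enter. Such impurities act through their tails alone.

\subsection{An inequality enforced by the gap}
In this subsection $E_*$ is an edge of a bounded alloy. We have $\spec H_q\subset\Sigma$ for every admissible $q$, as in \cite{KM82}. Indeed, there are Weyl sequences of compactly supported functions, and with positive probability $V_\omega$ is as close as we wish to the potential of $q$ on any given cube.

Choose $g>0$ such that $]E_*-g,E_*[$ or $]E_*,E_*+g[$ is disjoint from $\Sigma$. In the first case we use the upper signs below and put $q^\circ:=0$. In the second case we use the lower signs and put $q^\circ:=q_+$. The opposite extreme value is $q^\bullet:=q_+-q^\circ$. For $\varphi$ in the domain of $H(0)$ we define
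\[
 \mathcal E_q(\varphi):=2\|(H_q-E_*)\varphi\|^2\pm g\,\langle\varphi,(H_q-E_*)\varphi\rangle .
\]
Suppose that $q$ and $q'$ are admissible and $H_{q'}=H_q\mp W$. The function $\lambda^2\pm g\lambda$ is non-negative on the spectrum of $H_{q'}-E_*$. Taking its expectation in $\varphi$ gives
\begin{equation}\label{eq:gap}
 \langle\varphi,(gW-2W^2)\varphi\rangle\le\mathcal E_q(\varphi).
\end{equation}
We enlarge $r_0$ so that $q_+C_0\sum_jw(\cdot-j)\le g/4$.

\begin{lemma}\label{lem:gap}
For every admissible $q$ and every $J\subset\Z^d$,
\begin{equation}\label{eq:gap2}
 \frac{gc_0}2\sum_{j\in J}|q_j-q^\circ|\,\langle\varphi,w(\cdot-j)\varphi\rangle\le\mathcal E_q(\varphi)+C\sum_{j\in J}\|\varphi\|_{Q_{r_0}(j)}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We reset the couplings in $J$ to $q^\circ$, so that $W=\sum_{j\in J}|q_j-q^\circ|f(\cdot-j)$ in (\ref{eq:gap}). Outside the cubes $Q_{r_0}(j)$, $j\in J$, we have $0\le W\le g/4$. There $gW-2W^2\ge gW/2$, and we apply (\ref{eq:w}). Inside these cubes all the functions involved are uniformly bounded.
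\end{proof}

\begin{lemma}\label{lem:barrier}
If $E_*$ is a fluctuation edge, then there is an admissible $\bar q$ with $E_*\notin\spec H_{\bar q}$ and $\bar q_0\ne q^\circ$.
\end{lemma}

\begin{proof}
Some admissible sequence has $E_*$ outside its spectrum. Unless it is constantly equal to $q^\circ$, one of its translates will do. So assume that $\dist(E_*,\spec H_{q^\circ})\ge2\delta_0$ with $0<\delta_0\le1$. Let $y:=(8L,0,\dots,0)$, and let $q$ equal $q^\bullet$ at $0$ and $y$, and $q^\circ$ elsewhere. We claim that $E_*\notin\spec H_q$ for large $L$.

The difference $H_q-H_{q^\circ}$ is bounded and vanishes at infinity, so it is relatively compact \cite{AHS78}. If the claim fails, $E_*$ is therefore an eigenvalue of $H_q$, with a normalised eigenfunction $u$. If $|z|>2L$ and $|z-y|>2L$, the difference is at most $\delta_0$ on $Q_L(z)$, whence $\rho(Q_L(z),E_*)\ge\delta_0$. We apply Lemma~\ref{lem:growth}(ii) with $r=0$ and sum the squares over these $z$. This shows that the norm of $u$ outside $Q_{2L}(0)\cup Q_{2L}(y)$ is at most $Ce^{-cL}$.

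On one of the two cubes, say the first, $u$ has norm at least $\frac12$. Take a cut-off $\phi\in C_c^\infty(Q_{2L+2}(0))$ which equals $1$ on $Q_{2L+1}(0)$ and has derivatives bounded independently of $L$. By (\ref{eq:comm}) and (\ref{eq:cacc}), $\mathcal E_q(\phi u)\le Ce^{-cL}$. Now (\ref{eq:gap2}) with $J=\{y\}$ gives $cL^{-\alpha}\le Ce^{-cL}$, which is false for large $L$.
\end{proof}

\subsection{A positive density of effective impurities}

\begin{lemma}\label{lem:effective}
In both cases of Theorem~\ref{thm:edge} there are $b\in\N$ and a random set $J_\omega\subset b\Z^d$, which contains each point independently with the same positive probability, such that almost surely
\begin{equation}\label{eq:effective}
 \sum_{j\in J_\omega}\langle\varphi,w(\cdot-j)\varphi\rangle\le C\big(\|\psi\|^2+\|\psi\|\,\|\varphi\|\big),\qquad\psi:=(H_\omega-E_*)\varphi,
\end{equation}
for all $\varphi\in C_c^\infty(\R^d)$.
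\end{lemma}

\begin{proof}
(a) By Assumption~\ref{ass:mu}, $V_\omega\ge0$ is arbitrarily small on any given cube with positive probability. Hence $E_*=\inf\spec H(0)$ and $\langle\varphi,V_\omega\varphi\rangle\le\langle\varphi,\psi\rangle$. We take $J_\omega:=\{j:q_j\ge c\}$ with a small $c>0$ and use (\ref{eq:w}).

(b) Take $\bar q$ from Lemma~\ref{lem:barrier}, with $\dist(E_*,\spec H_{\bar q})\ge2\delta_0$ and $0<\delta_0\le1$. For an integer $r$ and $0<\varepsilon\le|\bar q_0-q^\circ|/2$ let
\[
 J_\omega:=\big\{j\in(4r+1)\Z^d:|q_{j+i}-\bar q_i|\le\varepsilon\text{ for all }|i|\le2r\big\}.
\]
This set has the required distribution. Let $j\in J_\omega$. If $\varepsilon$ is small and $r$ is large, then on $Q_r(j)$ the potential $V_\omega$ differs by at most $\delta_0$ from that of the translated sequence $\bar q_{\,\cdot-j}$. Hence $\rho(Q_r(j),E_*)\ge\delta_0$, and Lemma~\ref{lem:growth}(ii) gives
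\[
 \|\varphi\|^2_{Q_{r_0}(j)}\le Ce^{-cr}\|\varphi\|^2_{Q_r(j)}+C\|\psi\|^2_{Q_r(j)}
\]
with constants independent of $r$. The contribution of $Q_{r_0}(j)$ to the first term on the right can be moved to the left. On the rest of $Q_r(j)$ we have $w(\cdot-j)\ge(r+1)^{-\alpha}$. Therefore
\[
 \|\varphi\|^2_{Q_{r_0}(j)}\le Cr^\alpha e^{-cr}\langle\varphi,w(\cdot-j)\varphi\rangle+C\|\psi\|^2_{Q_r(j)} .
\]
We insert this in (\ref{eq:gap2}) with $J=J_\omega$. The cubes $Q_r(j)$ are disjoint, and $|q_j-q^\circ|\ge|\bar q_0-q^\circ|/2$. For large $r$ the terms containing $w$ are absorbed by the left-hand side, and (\ref{eq:effective}) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:edge} -- first part: the tail}
Let $s$ be large and $\ell:=\lceil s^\alpha\rceil$. By (\ref{eq:count}) and Hoeffding's inequality, outside an event of probability $C\ell^de^{-cs^D}$ each of the shells $\{j:s\le|j-z|_*<2s\}$ with $z\in\Z^d$, $|z|\le\ell$, contains at least $cs^D$ points of $J_\omega$. Then $\sum_{j\in J_\omega}w(\cdot-j)\ge cs^{D-\alpha}$ on $Q_\ell(0)$, and (\ref{eq:effective}) implies
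\[
 \rho(Q_\ell(0),E_*)\ge c_3s^{D-\alpha}
\]
for some $c_3>0$. Given a small $\delta$, we choose $s$ such that the right-hand side equals $2\delta$. By Lemma~\ref{lem:growth}(ii), every solution at an energy in $[E_*-\delta,E_*+\delta]$ then obeys $\|u\|_0\le e^{1-c_1\delta\ell}\|u\|_{Q_\ell(0)}$. Here $\delta\ell\ge c_3s^D/2$. Using (\ref{eq:trace}) both on and off the exceptional event, we arrive at
\[
 \nu([E_*-\delta,E_*+\delta])\le C\ell^de^{-cs^D}.
\]
Since $s^D\asymp\delta^{-D/(\alpha-D)}=\delta^{-\gamma/(1-\gamma)}$, this proves (\ref{eq:lif}). \qed

\subsection{Proof of Theorem~\ref{thm:edge} -- final part: fluctuation edges}
Let $E_*$ be any edge of a bounded alloy, and let $q$ be constantly equal to $q^\bullet$. We show that under either condition $H_q$ has no normalised Weyl sequence $(u_n)$ at $E_*$.

Suppose first that $f\ge0$ and that $S$ is an interval. We move all couplings by a small amount $t>0$ towards $q^\circ$. Then $W=t\sum_jf(\cdot-j)$ satisfies $ct\le W\le g/4$. By (\ref{eq:gap}), $\mathcal E_q(u_n)\ge cgt/2$, whereas $\mathcal E_q(u_n)\to0$ for a Weyl sequence.

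Suppose next that $\alpha-D=\alpha(1-\gamma)<2$. For a large integer $s$ choose real functions $\phi_z\in C_c^\infty(Q_s(z))$, $z\in s\Z^d$, with $\sum_z\phi_z^2=1$ and $\sum_z(|\nabla\phi_z|^2+|\Delta\phi_z|^2)\le Cs^{-2}$. By (\ref{eq:comm})--(\ref{eq:cacc}),
\[
 \sum_z\mathcal E_q(\phi_zu_n)\le Cs^{-2}+o(1)\qquad\text{as }n\to\infty .
\]
Hence some $\varphi=\phi_zu_n\ne0$ satisfies $\mathcal E_q(\varphi)\le2Cs^{-2}\|\varphi\|^2$. We apply (\ref{eq:gap2}) with $J=\{j:|j-z|_*\ge2s\}$. The last sum there vanishes, and by (\ref{eq:count}) the left-hand side is at least $cs^{D-\alpha}\|\varphi\|^2$. For large $s$ this is a contradiction. \qed

\appendix
\section{Couplings with a bounded density}\label{app}

For regular couplings the method needs no lower bound on the tail.

\begin{theorem}
Consider a bounded alloy whose couplings have a bounded density. Let $f$ be bounded, let $f\ge c\chi_0$ for some $c>0$, and assume only the upper bound in {\rm(\ref{eq:f})}, with $\gamma<1$. Then Theorem~\ref{thm:loc} remains true.
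\end{theorem}

\begin{proof}
The lower bound in (\ref{eq:f}) enters the proof of Theorem~\ref{thm:loc} only through Proposition~\ref{prop:wegner}, so it suffices to prove that proposition again. Fix the indices $n_i\le C\ell^d$ and condition on the couplings outside $Q^1\cup\dots\cup Q^k$. Let $\lambda_i'$ be the value of $\lambda_i$ after the impurities in the other $k-1$ cubes have been removed. The $\lambda_i'$ are conditionally independent, and $|\lambda_i-\lambda_i'|\le C\ell^dR^{-\alpha}$.

Each $\lambda_i'$ is a non-decreasing function of the couplings in $Q^i$, and it grows by at least $ct$ if all of them grow by $t$. Stollmann's lemma \cite{Sto00} states that such a function of $n$ independent variables with a bounded density falls into an interval of length $\varepsilon$ with probability at most $Cn\varepsilon$. Summing over the indices, we bound the probability in Proposition~\ref{prop:wegner} by $(C\ell^{3d}R^{-\alpha})^k$. The proposition follows with $\beta:=\min\{\sigma/(4d),\frac12\}$.
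\end{proof}

\end{document}
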